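\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\bf\Large Onset of Convection without Steady States\\[1ex] in Convex Containers}
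\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
\noindent{\bf Abstract.} We study the Boussinesq equations in a bounded container heated from below. The linearization at the conduction state is self-adjoint, and steady convection is known to bifurcate at the critical Rayleigh number when the critical multiplicity is odd. We show that this parity condition cannot be removed. Fix a Prandtl number and an odd integer $n\ge3$. Consider the strongly convex containers with $n$-fold symmetry about a vertical axis whose critical eigenspace is a plane rotated nontrivially by the symmetry. For an open and dense set of them, the conduction state is the only steady solution at all Rayleigh numbers slightly above the critical one. Convection sets in as a stable, slowly precessing periodic flow, which attracts every Leray--Hopf solution that does not return to rest. It follows that for an open set of convex containers, with no symmetry imposed, there is an interval of supercritical Rayleigh numbers on which no steady convection exists.

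As an example we treat slender bodies of revolution. Arbitrarily small smooth deformations of them have the properties above.

\medskip\noindent{\bf 2020 MSC:} 35Q35, 35B32, 37L10, 76E06, 76E30.
}

\section{Introduction}

The onset of convection in a fluid heated from below is one of the basic examples of bifurcation in continuum mechanics. Below a critical Rayleigh number the fluid stays at rest and heat is conducted. Above it the rest state is unstable. Sorokin \cite{So1} showed, for a cavity of any shape, that the spectrum of the linearized problem is real, so that stability is lost through a zero eigenvalue. This is the principle of exchange of stabilities. It is usually taken to mean that the convection which appears is steady; see the expansions in \cite{So2} and the account in \cite[\S57]{LL}.

The rigorous theory supports this conclusion under an additional hypothesis. No convection can be sustained below the critical value \cite{UY,Jo}. Yudovich \cite{Yu1,Yu2} used degree theory to obtain steady convection from eigenvalues of {\em odd} multiplicity, and by Rabinowitz's theorem \cite{Ra2} such a branch is either unbounded or returns to the conduction state. For layers and other classical geometries, a multiple eigenvalue can often be made simple by imposing reflection symmetries, as in \cite{Ra1}. For a general container and an eigenvalue of even multiplicity these methods give no information.

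Ma and Wang \cite{MW1,MW2} removed the parity condition by asking for an invariant set in place of an equilibrium. They proved that an attractor bifurcates at the critical Rayleigh number whatever the multiplicity. In the cases of a double eigenvalue analysed in \cite{MW2,SW,SSW}, this attractor is a circle, which consists either of steady states or of steady states and orbits connecting them. To our knowledge the following two questions have remained undecided. Does steady convection bifurcate at the critical Rayleigh number in every container? Does it exist, in every container, at all larger Rayleigh numbers?

Drifting patterns at onset are familiar when the classical problem is modified. They occur in rotating cylinders \cite{EZK} and in modulated layers whose basic state is already in motion \cite{HBR}. In those problems the linearization is not self-adjoint, and the drift can be read from its spectrum. That mechanism is absent from the problem treated here.

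We consider the Boussinesq system
\begin{equation}\label{B}
\left\{\begin{array}{ll}
\Pra^{-1}(u_t+u\cdot\nabla u)-\Delta u+\nabla p=R\theta e_3,\quad \dv u=0 &\mbox{in }\Om,\\[.5ex]
\theta_t+u\cdot\nabla\theta-\Delta\theta=Ru_3&\mbox{in }\Om,\\[.5ex]
u=0,\quad\theta=0&\mbox{on }\pa\Om,
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Om\subset\R^3$. Here $\theta$ is the deviation from the linear temperature profile, $R^2$ is the Rayleigh number, and $\Pra\in(0,\8)$ is a fixed Prandtl number. We denote the critical value of $R$ by $R_c$. Our goal is to answer both questions in the negative, within the class of convex containers.

Let $\Om$ be invariant under the rotation by $2\pi/n$ about the vertical axis, with $n\geq3$ odd. Suppose that the critical eigenspace is a plane on which this rotation acts nontrivially. We first attach to $\Om$ a real number $\beta$, the {\em precession coefficient}. If $\beta\neq0$, then for $R$ slightly above $R_c$ the only steady solution is zero, and the bifurcating attractor is a periodic orbit with frequency of order $R-R_c$ (Theorem \ref{t:dyn}). The oscillation is thus a purely nonlinear effect.

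The main difficulty is to show that $\beta$ can be nonzero. It is a nonlocal quartic expression in an eigenfunction that is not known explicitly, and it vanishes for every container with a vertical mirror plane. We prove that $\beta\ne0$ on an open and dense set of the strongly convex containers under consideration (Theorem \ref{t:main}). We deduce that a window of supercritical Rayleigh numbers without steady convection persists under all small deformations of such a container, symmetric or not (Corollary \ref{c:open}).

The proof attaches to the container a chiral ring of thin pipes. The pressure of the critical mode drives a weak flow through the ring, and Bernoulli's law at the junctions turns it into a mean circulation. The resistance of the ring can be changed without changing the critical mode, and this changes $\beta$ by a computable amount. Analytic dependence on the domain then carries the conclusion back to convex containers near the original one. The passage from one degenerate example to a generic statement by analyticity is a known device in spectral geometry \cite{HJ,PS}, as is the use of thin domains modelled on graphs \cite{CdV}. The symmetry argument showing that a small hole measures the wall pressure is classical in rheometry \cite{TP}.

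Section 2 fixes the setting and defines $\beta$. Section 3 describes the dynamics when $\beta\neq0$. Section 4 contains estimates for pipes and junctions, which are used in Section 5 to prove that $\beta$ does not vanish identically. The main results are in Section 6, and the example is in Section 7.

\section{Preliminaries}

We collect here the notation and two facts on perturbation of the domain. The letters $C$ and $k$ denote positive constants, and $N$ is the outer unit normal.

\subsection{Mathematical setting}

For an open set $\Om\subset\R^3$, let $\cV(\Om)$ be the space of fields $U=(u,\theta)\in H^1_0(\Om)^4$ with $\dv u=0$. Fields are extended by zero, and $\|U\|=\|\nabla U\|_{L^2}$. Put $M=\mathrm{diag}(\Pra^{-1},\Pra^{-1},\Pra^{-1},1)$. For $W=(w,\vartheta)$ set
$$
d(U,W)=\int\nabla U:\nabla W,\qquad e(U,W)=\int(u_3\vartheta+\theta w_3),\qquad a_R=d-Re,
$$
$$
\langle U,W\rangle=\int MU\cdot W,\qquad b(U,W,Y)=\frac12\int\big[(u\cdot\nabla W)\cdot MY-(u\cdot\nabla Y)\cdot MW\big].
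$$
All forms are extended multilinearly, without conjugation, to complex fields. On $\cV(\Om)$ we have $b(U,W,Y)=\int(u\cdot\nabla W)\cdot MY$. We use the skew expression because its integrand vanishes wherever $W$ and $Y$ are constant multiples of one field. The weak form of \eqref{B} is
\begin{equation}\label{weak}
\frac{d}{dt}\langle U,W\rangle+a_R(U,W)+b(U,U,W)=0,\qquad W\in\cV(\Om).
\end{equation}
For smooth bounded $\Om$ it generates a smooth local semiflow on $\cV(\Om)$; see \cite{He}. A {\em Leray--Hopf solution} is a global weak solution that satisfies the energy inequality from time $0$ and from almost every later time.

Define the self-adjoint operator $K$ on $\cV(\Om)$ by $d(KU,W)=e(U,W)$. It is compact when $\Om$ is bounded. The top of its spectrum is $1/R_c$. The form $a_{R_c}$ is nonnegative, and its kernel $E$ is the {\em critical eigenspace}.

\subsection{Symmetry and the precession coefficient}

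Fix an odd integer $n\ge3$, and let $S$ be the rotation by $2\pi/n$ about the $x_3$-axis. The words {\em invariant} and {\em equivariant} refer to $S$. If $\Om$ is invariant, the complexification of $\cV(\Om)$ splits into the sectors
$$
\cV_\zeta=\{U:\ u(Sx)=\zeta Su(x),\ \theta(Sx)=\zeta\theta(x)\},\qquad \zeta^n=1.
$$
Each of the forms above vanishes unless the product of the labels $\zeta$ of its arguments is $1$.

\begin{definition}
An invariant open set is {\em admissible} if $1/R_c$ is an isolated eigenvalue of $K$ and the complexification of $E$ is spanned by $\psi$ and $\bar\psi$, where $\psi\in\cV_\zeta$ and $\zeta\ne1$.
\end{definition}

Since $n$ is odd, $\zeta^2\ne1$ and $\zeta^4\neq1$. We normalize $\langle\psi,\bar\psi\rangle=1$. The {\em critical pressure} $p$ is the pressure of $\psi$ in the linearized system, with the constant chosen so that $p(Sx)=\zeta p(x)$. For real $W$ put
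\begin{equation}\label{FG}
G(W)=2\re b(\psi,\bar\psi,W),\qquad F(W)=\im\big[b(W,\psi,\bar\psi)-b(\psi,\bar\psi,W)\big].
\end{equation}
The form $a_{R_c}$ is coercive on $\cV_1$. Hence there is a unique real $W_0\in\cV_1$ with $a_{R_c}(W_0,\cdot)=-G$.

\begin{definition}
The {\em precession coefficient} of an admissible domain is $\beta=F(W_0)$.
\end{definition}

Replacing $\psi$ by $t\psi$ multiplies $\beta$ by $|t|^4$. So the normalization does not affect whether $\beta$ vanishes.

\subsection{Perturbation of the domain}

In the next two lemmas $\Om$ is smooth, bounded and admissible.

\begin{lemma}\label{l:an}
Among equivariant embeddings $h:\overline\Om\to\R^3$, admissibility of $h(\Om)$ is an open condition in the $C^2$ topology, and $\beta(h(\Om))$ is continuous. If $h_t$ is polynomial in $t$ and all $h_t(\Om)$ are admissible, then $\beta(h_t(\Om))$ is real analytic in $t$.
\end{lemma}

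\pf The map $(u,\theta)\mapsto((\det Dh)(Dh)^{-1}u\circ h,\ \theta\circ h)$ identifies $\cV(h(\Om))$ with $\cV(\Om)$ and preserves sectors. The transported forms are analytic in $h\in C^2$. The critical eigenvalue is simple in $\cV_\zeta$, and $a_{R_c}$ is invertible on $\cV_1$. The assertions follow from analytic perturbation theory \cite{Ka}.\eop

For an open set $\Om'\supset\Om$, possibly unbounded, put $\nu(\Om')=\sup_x|(\Om'\setminus\Om)\cap B(x,1)|$.

\begin{lemma}\label{l:thin}
There is $\nu_0>0$ such that every invariant open set $\Om'\supset\Om$ with $\nu(\Om')\le\nu_0$ is admissible, with the same $\zeta$. The gap between $1/R_c$ and the rest of the spectrum is uniform in $\Om'$, and so is the coercivity of $a_{R_c}$ on $\cV_1$. As $\nu(\Om')\to0$, the quantities $R_c$, $\psi$ (in $H^1$, up to a phase) and $\beta$ tend to those of $\Om$.
\end{lemma}

\pf Let $\nu(\Om_j)\to0$. The H\"older and Sobolev inequalities on unit balls give
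$$
\int_{\Om_j\setminus\Om}|U|^2\le C\nu(\Om_j)^{2/3}\|U\|_{H^1}^2,\qquad \|U\|_{L^2(\Om)}\le C\|U\|.
$$
So the Poincar\'e inequality holds uniformly in $j$. Moreover, a bounded sequence $U_j\in\cV(\Om_j)$ has a subsequence converging weakly in $H^1$, and strongly in $L^2\cap L^4$, to an element of $\cV(\Om)$. Let $Q$ be the $d$-orthogonal projection onto $\cV(\Om)$. The weak limits of $U_j-QU_j$ are orthogonal to $\cV(\Om)$, so this difference tends to $0$ in $L^2$. Thus $\|K_j-KQ\|\to0$, which gives all the spectral assertions. The fields $W_0$ of $\Om_j$ are bounded, and their weak limits solve the equation for $W_0$ in $\Om$. They therefore converge in $L^4$, and $\beta$ converges.\eop

\section{Dynamic Bifurcation at the Critical Value}

This section describes all solutions of \eqref{B} for small $\mu=R-R_c>0$, assuming that $\beta\ne0$.

\begin{theorem}\label{t:dyn}
Let $\Om$ be smooth, bounded and admissible, with $\beta\ne0$. Then there are $\delta,T_0>0$ such that the following hold for $0<\mu<\delta$.
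\begin{enumerate}
\item[(1)] The conduction state $0$ is unstable, and it is the only steady solution of \eqref{B}.
\item[(2)] There is an orbitally asymptotically stable periodic orbit $\Gamma_R$. Its size is of order $\sqrt\mu$, and its minimal period is $(T_0+o(1))/\mu$ as $\mu\to0$.
\item[(3)] Every Leray--Hopf solution is eventually regular and tends either to $\Gamma_R$ or to $0$. The small data in $\cV(\Om)$ whose solutions tend to $0$ form a manifold of codimension two.
\end{enumerate}
\end{theorem}

\pf {\bf Step 1. The reduced equation.} The form $b$ vanishes on $E\times E\times E$. Indeed, $b(\psi,\psi,\psi)=0$ by skew-symmetry, and the terms that mix $\psi$ and $\bar\psi$ vanish because $\zeta\ne1$. Hence there is a unique $W_2\in\cV_{\zeta^2}$, orthogonal to $E$ for $\langle\cdot,\cdot\rangle$, with $a_{R_c}(W_2,\cdot)=-b(\psi,\psi,\cdot)$. The center manifold \cite[Chap.~6]{He} has the form
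$$
U=z\psi+\bar z\bar\psi+z^2W_2+|z|^2W_0+\bar z^2\overline W_2+O(|z|^3+|\mu z|).
$$
Test \eqref{weak} with $\bar\psi$. The terms in $z^3$, $z\bar z^2$ and $\bar z^3$ vanish since $\zeta^2,\zeta^4\ne1$. We obtain
\begin{equation}\label{nf}
\dot z=\sigma\mu z-\gamma|z|^2z+O(|z|^4+|\mu||z|^2+\mu^2|z|),
\end{equation}
where $\sigma=e(\psi,\bar\psi)>0$ and
$$
\gamma=b(W_0,\psi,\bar\psi)-b(\psi,\bar\psi,W_0)-b(\bar\psi,\bar\psi,W_2).
$$
The first term of $\gamma$ is purely imaginary, and the last equals $a_{R_c}(\overline W_2,W_2)$. Therefore
$$
\im\gamma=\beta,\qquad \re\gamma=\tfrac12a_{R_c}(W_0,W_0)+a_{R_c}(\overline W_2,W_2).
$$
Since $\beta\ne0$, we have $W_0\neq0$, and hence $\re\gamma>0$.

By \eqref{nf}, $|z|$ decreases in a region $C\sqrt\mu\le|z|\le k$. In the variables $z=\sqrt\mu\,y$, $\tau=\mu t$, the equation is an $O(\sqrt\mu)$ perturbation, in $C^1$ on bounded sets, of $y'=\sigma y-\gamma|y|^2y$. This equation has a hyperbolic source at $0$. It also has a hyperbolic limit cycle, of period $T_0=2\pi\re\gamma/(\sigma|\beta|)$, which attracts all other orbits. So \eqref{nf} has a limit cycle $\Gamma_R$ attracting all small $z\ne0$.

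At $\mu=0$ the origin is asymptotically stable. Hence, for small $\mu$, orbits that start in a fixed small ball of $\cV(\Om)$ stay in the region where the reduction is valid. Each of them is asymptotic to an orbit on the center manifold. This proves (2), the instability of $0$, and (3) for small data.

\step{Step 2. Every solution becomes small.} Write a Leray--Hopf solution as $U=z\psi+\bar z\bar\psi+W$, with $W$ orthogonal to $E$. Put $I=\int_0^T|z|^2dt$ and $J=\int_0^T\|W\|^2dt$. For small $\mu$ we have $a_R(U,U)\ge k\|W\|^2-C\mu|z|^2$. The energy inequality gives
\begin{equation}\label{en}
\|U(T)\|_{L^2}^2+J\le C\big(\|U(0)\|^2_{L^2}+\mu I\big).
\end{equation}
Now test \eqref{weak} with $W_0$. The part of $b(U,U,W_0)$ that is quadratic in $z$ equals $|z|^2G(W_0)=-|z|^2a_{R_c}(W_0,W_0)$. Thus
$$
\frac d{dt}\langle U,W_0\rangle\ge k|z|^2-C\big(\|W\|+\|W\|^2+\mu^2\big),
$$
and so
$$
I\le C\big(\|U(0)\|_{L^2}+\|U(T)\|_{L^2}+\sqrt{TJ}+J+\mu^2T\big).
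$$
Inserting \eqref{en}, we find $\limsup_{T\to\infty}I/T\le C\mu$, and then $\limsup_{T\to\infty}J/T\le C\mu^2$. The constants do not depend on the solution. Hence $\|U(t)\|^2\le C\mu$ on a set of times of positive measure. By weak--strong uniqueness \cite{Te}, from one such time onward $U$ is a small solution of the kind treated in Step 1. This proves (3), and (1) follows.\eop

\begin{remark}\label{r:mirror}
A reflection in a vertical plane through the axis that preserves $\Om$ maps $\psi$ to a multiple of $\bar\psi$. It fixes $G$ and $W_0$ and reverses the sign of $F$. So $\beta=0$ for cylinders, regular prisms and all other mirror-symmetric containers.
\end{remark}

\section{Pipes, Taps and Tees}

Here we study the parts from which the network of Section 5 is built. We fix $R_*>0$, and all estimates are uniform for $0\le R\le R_*$. We take $\kappa>0$ so small that
\begin{equation}\label{coer}
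R_*|e(W,\overline W)|\le\tfrac12\|W\|^2
\end{equation}
for every $H^1$ field supported within distance $\kappa$ of a plane. The same inequality then holds on each cross-section of a cylinder of radius at most $\kappa$.

\subsection{Pipes and fittings}

A {\em pipe} is a straight circular cylinder of radius $\varrho\le\kappa$, in any direction. Consider the fields that do not depend on the axial coordinate, are solenoidal, vanish on the wall and have unit flux. Let $P$ minimize $a_R$ per unit length among them, and let $r>0$ be the minimum. Then $P$ is real and solves the linearized system, with axial pressure gradient $-r$. For any such field $Y$ of flux $q$, the value of $a_R(P,Y)$ per unit length is $rq$. In a horizontal pipe, $P$ is the Poiseuille flow with zero temperature, and $r$ does not depend on $R$.

A solenoidal field of zero flux can be {\em cut off} in a pipe. One multiplies it by a function of the axial coordinate and corrects the divergence on a segment of length $\varrho$ by Bogovskii's operator \cite[Sect.~III.3]{Ga}. The cost is bounded by the norm of the field on that segment.

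\begin{lemma}\label{l:SV}
Let $U$ be a solution of the linearized system in a segment of a pipe, vanishing on the wall and having flux $q$. The norm of $U-qP$ on the part at distance at least $s$ from both ends is at most $Ce^{-ks/\varrho}$ times its norm on the whole segment.
\end{lemma}

\pf This is the usual Saint-Venant argument; cf.\ \cite[Chap.~VI]{Ga}. Let $E_j$ be the Dirichlet integral of $U-qP$ on the part at distance at least $j\varrho$ from the ends. Test the equation with the conjugate of a cut-off of $U-qP$ and use \eqref{coer}. This gives $E_{j+1}\le C(E_j-E_{j+1})$.\eop

A {\em fitting} is a smooth domain, lying within distance $\kappa$ of a plane, that consists of a bounded part and two or three semi-infinite pipes. Prescribe fluxes $q_i$ in the outlets, with total outflow zero. By \eqref{coer} and the Lax--Milgram lemma, there is a unique solution of the linearized system that differs from $q_iP$ in the $i$-th outlet by a field of finite energy. We call it the {\em standard solution}. It depends linearly on the fluxes and approaches $q_iP$ exponentially. The form $b$ is absolutely convergent on standard solutions. It vanishes on them if the fitting has two outlets, since they are then all proportional.

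\subsection{Taps}

Let $\cM$ be a smooth domain of revolution obtained from $\{y_3<0\}\cup\{|y'|<1\}$ by filling in the corner within $\{|y'|\le2,\ y_3\le1\}$. Its {\em mouth} is $\cM\cap\{y_3=0\}$. Fix an axisymmetric solenoidal field $Z_*$ on $\cM$, of class $H^1$ on bounded sets and zero on $\pa\cM$, such that
\begin{itemize}
\item $Z_*$ is the Poiseuille flow of unit flux for $y_3>2$;
\item $Z_*=-\frac{3}{2\pi}y_3^2\,y/|y|^5$ for $y_3<0$, $|y|>3$.
\end{itemize}
Both pieces carry unit flux, so such a field exists.

Let $o$ be a boundary point of a smooth convex domain. In orthonormal coordinates centered at $o$, the domain is locally $\{y_3<g(y')\}$ with $g(0)=0$ and $\nabla g(0)=0$. The map $\Phi(y)=(y',y_3+g(y'))$ preserves volume, and it preserves Poiseuille flow in the direction $y_3$. To {\em open a tap} of radius $\ve$ at $o$ is to add the set $\Phi(\ve\cM\cap\{y_3\ge0\})$ to the domain. The result is a smooth domain with a semi-infinite pipe along the normal at $o$.

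The {\em carrier} of the tap is the push-forward by $\Phi$ of $\ve^{-2}Z_*(y/\ve)$, with zero temperature. It is defined near $o$ and in the pipe, and away from $o$ it does not depend on $\ve$. On the part $y_3<3\ve$ of a fixed neighborhood of $o$, it is $O(\ve^{-1/2})$ in $L^2$ and its gradient is $O(\ve^{-3/2})$ in $L^2$. The trace embedding of $H^1$ into $L^4$ of the wall gives
\begin{equation}\label{tr}
\int_{\rm mouth}|W|\le C\ve^{3/2}\|W\|.
\end{equation}

Now let $\Om$ be smooth, bounded, convex and admissible, with $R_c<R_*$. Take $o\in\pa\Om$ off the axis, and open taps at the points $o_j=S^jo$. The resulting domain $\Om_\ve$ is admissible for small $\ve$, by Lemma \ref{l:thin}. Let $R_\ve$ and $\psi_\ve$ be its critical value and critical mode. Let $Z_\ve$ be a solenoidal field with symmetry label $\bar\zeta$ and zero temperature, vanishing on $\pa\Om_\ve$, which equals $\bar\zeta^j$ times the carrier at $o_j$. We choose it independent of $\ve$ away from the points $o_j$. This is possible because $\sum_j\bar\zeta^j=0$.

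\begin{lemma}\label{l:tap}
With a suitable normalization of $\psi_\ve$, we have $a_{R_\ve}(\psi_\ve,Z_\ve)\to-n\,p(o)$ as $\ve\to0$.
\end{lemma}

\pf Write $\psi=(u,\theta)$. For $W=(w,\vartheta)$ solenoidal and zero on $\pa\Om_\ve$, Green's formula gives
\begin{equation}\label{green}
a_{R_c}(\psi,W)=\int_{\rm mouths}\big[(\pa_Nu-pN)\cdot w+\vartheta\,\pa_N\theta\big].
\end{equation}
By \eqref{tr} and the uniform spectral gap, we can normalize $\psi_\ve=\psi+v$ so that $\|v\|+|R_\ve-R_c|=O(\ve^{3/2})$.

The vector $\tau=\pa_Nu(o)$ is tangential, since $\dv u=0$. The carrier is bounded in $L^1$ of the mouth, and by axisymmetry its integral over the mouth tends to $N(o)$. Hence \eqref{green} gives $a_{R_c}(\psi,Z_\ve)\to-np(o)$.

It remains to show that the other terms tend to zero. We have $(R_\ve-R_c)e(\psi,Z_\ve)=O(\ve)$. In the straight part of a tap, $d(v,Z_\ve)$ vanishes on each cross-section, because $v$ has zero flux. There Lemma \ref{l:SV} gives $\|v\|_{L^1}=O(\ve^4)$, while $|Z_\ve|\le C\ve^{-2}$. It follows that $e(v,Z_\ve)\to0$. What is left is $d(v,Z_\ve)$ near the points $o_j$, and by symmetry it suffices to treat $o$.

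Let $V_\ve(y)$ be the velocity part of $\ve^{-1}v(\Phi(\ve y))$. It is bounded in $L^6$, and its gradient is bounded in $L^2$. The remaining term is
\begin{equation}\label{rem}
\int_{\cM\cap\{y_3<3,\ |y|<k/\ve\}}\nabla V_\ve:\nabla Z_*+o(1).
\end{equation}
Let $V$ be a weak limit of $V_\ve$. It is solenoidal, vanishes on $\pa\cM$ and has zero flux. Take a solenoidal $\varphi\in C_c^\infty(\cM)$. Test the equation for $\psi_\ve$ with the push-forward of $\ve\varphi(y/\ve)$, subtract \eqref{green}, and divide by $\ve^3$. The buoyancy terms are $O(\ve)$. The pressure term drops out in the limit, because $\varphi$ has zero flux. Thus
$$
\int_\cM\nabla V:\nabla\varphi=-\int_{\rm mouth}\tau\cdot\varphi .
$$
These $\varphi$ are dense in the class of $V$, as one sees by cutting off in the pipe and in large half-annuli. So the identity determines $V$. The half-turn about the $y_3$-axis reverses $\tau$, and hence reverses $V$, whereas it fixes $Z_*$. Since $\nabla Z_*\in L^2(\cM\cap\{y_3<3\})$, the expression \eqref{rem} tends to zero.\eop

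\subsection{Tees}

A {\em tee} is an infinite horizontal pipe along the $x_1$-axis, of radius $\varrho\le\kappa$, with a horizontal tap opened at $x_1=0$. Let $Y_{q,q'}$ be the standard solution in which the flux $q$ leaves through $x_1=+\infty$ and the flux $q'$ enters through the tap. The flux $q-q'$ then enters through $x_1=-\infty$.

\begin{lemma}\label{l:tee}
If the radius $\ve$ of the tap is small enough, then
\begin{equation}\label{tee}
b(Y_{q,q'},Y_{s,s'},Y_{t,t'})=\alpha\,(q-q'/2)(st'-s't),
\end{equation}
where $\alpha$ is real and $|\alpha|$ is bounded below uniformly for $0\le R\le R_*$.
\end{lemma}

\pf By skew-symmetry the left side is $\lambda(q,q')(st'-s't)$ for a real linear form $\lambda$. The reflection $x_1\mapsto-x_1$ preserves the tee and the form $b$. It acts on fluxes by $(q,q')\mapsto(q'-q,q')$, a map of determinant $-1$ that fixes $(1,2)$. Hence $\lambda(1,2)=0$. This proves \eqref{tee}, with $\alpha=b(U,U,Y)$, where $U=Y_{1,0}$ and $Y=Y_{1,1}$.

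Let $P=(\phi e_1,0)$ be the Poiseuille flow of the main pipe, whose cross-section we call $D$. Extend $P$ by zero and write $U=P+v$. For a field $W$ of finite energy,
$$
a_R(P,W)=\int_{\rm mouth}w_1\,\pa_N\phi+r\int_{\R\times D}w_1 .
$$
The flux of $w$ through $\{x_1\}\times D$ is zero for $|x_1|>2\ve$, and is at most $\int_{\rm mouth}|w|$ otherwise. So \eqref{tr} and \eqref{coer} give $\|v\|=O(\ve^{3/2})$.

Any weak limit of $\ve^{-3/2}v$ is a solution of finite energy in the pipe without the tap, and is therefore zero. Put $D_j=(j,j+1)\times D$. Rellich's theorem on each $D_j$, together with the decay in $|j|$ given by Lemma \ref{l:SV}, yields
\begin{equation}\label{small}
\sum_{j\in\mathbb Z}\|v\|_{L^2(D_j)}=o(\ve^{3/2}).
\end{equation}

Continue the negative of the carrier to a solenoidal field $Z$ that equals $P$ for $x_1>1$ and $0$ for $x_1<-1$. The Poiseuille parts of $Z$ do not contribute to $a_R(Z,W)$ when $W$ has finite energy. Hence $\|Y-Z\|=O(\ve^{-3/2})$, and $\|\nabla Y\|_{L^2(D_j)}\le C\ve^{-3/2}$ for all $j$.

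Integration by parts leaves a boundary term only at $x_1=+\infty$:
$$
\alpha=\frac1{2\Pra}\int_D\phi^3-\int(u\cdot\nabla Y)\cdot MU .
$$
Substitute $U=P+v$ in the last integral. The term without $v$ is $\Pra^{-1}\int\phi^2\pa_1Y_1=\Pra^{-1}\int_D\phi^3$. The terms linear in $v$ are bounded by $C\int_{\R\times D}|v||\nabla Y|$, which tends to zero by \eqref{small}. The quadratic term is at most
$$
C\ve^{-3/2}\|v\|^2+C\ve^{-3}\|v\|^2_{L^2({\rm tap})}=O(\ve^{3/2}).
$$
Thus $\alpha\to-(2\Pra)^{-1}\int_D\phi^3\ne0$. The argument allows $R$ to vary with $\ve$, so the convergence is uniform in $R$.\eop

\section{Nontriviality of the Precession Coefficient}

Let $\cO$ be the set of smooth bounded admissible domains whose boundary has positive principal curvatures. We give it the $C^\infty$ topology. The aim of this section is to connect each member of a dense subset of $\cO$ to a domain with $\beta\neq0$.

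\subsection{The pressure on the wall}

\begin{lemma}\label{l:p}
The domains whose critical pressure does not vanish identically on the boundary are dense in $\cO$.
\end{lemma}

\pf Suppose that $p=0$ on the boundary for all domains in an open subset of $\cO$. Let $\Om$ be any one of them, and write $\psi=(u,\theta)$ and $R=R_c$. Deform $\Om$ with an arbitrary smooth invariant normal speed $f$. Denote by $\psi'=(u',\theta')$, $p'$ and $R'$ the derivatives at a fixed point of space, normalized by $\langle\psi',\bar\psi\rangle=0$. They are smooth and linear in $f$, and they satisfy
$$
-\Delta u'+\nabla p'=(R\theta)'e_3,\quad \dv u'=0,\quad-\Delta\theta'=(Ru_3)',\quad\Delta p'=\pa_3(R\theta)' ,
$$
$$
\psi'=-f\pa_N\psi,\qquad p'=-f\pa_Np\qquad\mbox{on }\pa\Om .
$$
Green's formula against $\bar\psi$, and against $H^2$ solutions of the inhomogeneous linearized system, gives $|R'|+\|\psi'\|_{L^2}\le C\|f\|_{L^2(\pa\Om)}$. The Dirichlet problem for $p'$ gives the same bound for $\|p'\|_{L^2}$.

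We first show that $\tau=\pa_Nu$ vanishes on $\pa\Om$. Let $X$ be the harmonic extension of the tangential field $-f\tau$. Then $u'-X\in H^1_0$ has norm at most $C\|f\|_{L^2}$. So the harmonic function $\dv X$ obeys the same bound in $L^2(\Om)$, and its trace obeys it in $H^{-1/2}(\pa\Om)$. Let $\mathcal D$ be the Dirichlet-to-Neumann operator. The trace in question is
$$
-\dv_{\pa\Om}(f\tau)-N\cdot\mathcal D(f\tau)=-\dv_{\pa\Om}(f\tau)-\sum_i[N_i,\mathcal D](f\tau_i),
$$
and the commutators have order zero. Hence $\|\dv_{\pa\Om}(f\tau)\|_{H^{-1/2}}\le C\|f\|_{L^2}$. Taking $f$ rapidly oscillating and supported near one orbit of $S$, we get $\tau=0$. This holds for every domain in the open set.

Next we show that $\pa_N\theta=0$. Test the momentum equation with $\nabla h$, where $h$ is a harmonic polynomial. Since $u$, $\pa_Nu$ and $p$ vanish on the boundary, $\int\theta\,\pa_3h=0$. Thus $\theta$ is orthogonal to all harmonic polynomials. This is true on all nearby domains, so the same holds for $\theta'$. As $\Om$ is convex, $\theta'$ is orthogonal to all harmonic functions in $L^2(\Om)$.

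Write $\theta'=\theta_0+h_f$ with $\theta_0\in H^1_0$ and $h_f$ harmonic. Orthogonality gives $\|\theta'\|_{L^2}\le\|\theta_0\|_{L^2}$. Since $u'=0$ on $\pa\Om$, elliptic estimates give
$$
\|\theta_0\|_{H^2}\le C(\|u'\|_{L^2}+|R'|)\le C(\|\theta'\|_{L^2}+|R'|)\le C(\|\theta_0\|_{L^2}+|R'|).
$$
By Rellich's theorem the pairs $(\theta_0,R')$ form a finite-dimensional space. Now $\theta_0$ determines $\theta'$, whose trace is $-f\pa_N\theta$, and $f$ is arbitrary. Therefore $\pa_N\theta=0$.

Consequently $(\psi,p)$, extended by zero, solves the linearized system in $\R^3$. Its Fourier transform satisfies $(|\xi|^6-R^2(\xi_1^2+\xi_2^2))\hat\theta=0$. Hence $\psi=0$, a contradiction.\eop

\subsection{A ring of pipes}

\begin{theorem}\label{t:path}
Let $\Om\in\cO$, and assume that its critical pressure does not vanish identically on $\pa\Om$. Then there is a smooth path of equivariant embeddings $h_t:\overline\Om\to\R^3$, $0\le t\le1$, such that $h_0=\mathrm{id}$, every $h_t(\Om)$ is admissible, and $\beta(h_1(\Om))\ne0$.
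\end{theorem}

\pf Put $R_*=R_c(\Om)+1$. Since $\Om$ is strongly convex, we can choose $o\in\pa\Om$ with $p(o)\ne0$ and $N_3(o)\notin\{0,\pm1\}$. Write $\zeta=e^{i\omega}$. Then $\sin\omega\ne0$.

\step{Step 1. The network.} Let $\ell$ be large, and let $\Pi$ be the horizontal plane through $o+\ell N(o)$. The points of $\pa\Om$ at which $N_3=N_3(o)$ form an invariant closed curve. The outer normal rays from this curve are disjoint. They meet $\Pi$ in a closed curve which, after division by $\ell$, is $C^1$-close to a circle. Let $\Sigma$ be the invariant annulus formed by these normal segments and by the part of $\Pi$ between that curve and a circle of radius $C\ell$, with the crease rounded off.

Let $\mathcal U$ be the $2\kappa$-neighborhood of $\overline\Om\cup\Sigma$. Then $\nu(\mathcal U)\le C\kappa$ uniformly in $\ell$. We fix $\kappa$ so small that Lemma \ref{l:thin} applies to all invariant open sets between $\Om$ and $\mathcal U$. We also require that their critical modes lie within $\|\psi\|/2$ of the critical mode $\psi$ of $\Om$, and that their critical values be close to $R_c(\Om)$.

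Draw on $\Sigma$ an invariant embedded polygonal graph with $n$ {\em spokes} and $n$ {\em arcs}, indexed modulo $n$, as follows.
\begin{itemize}
\item Spoke $j$ starts along the normal at $o_j$, continues in $\Pi$, and ends at a vertex $v_j$.
\item Arc $j$ runs in $\Pi$ from $v_j$ to $v_{j+1}$. The arcs form a ring around the axis.
\item At $v_j$, arc $j$ continues spoke $j$ in a straight line, and arc $j-1$ arrives at a right angle.
\item Each spoke and each arc has a U-shaped detour in $\Pi$, by which its length can be adjusted.
\end{itemize}
The number and the directions of the segments do not depend on $\ell$, and their lengths are comparable to $\ell$.

We thicken this graph. At $v_j$ we place a tee satisfying Lemma \ref{l:tee}, with its main pipe of radius $\varrho$ along spoke $j$ and arc $j$, and its tap along arc $j-1$. At $o_j$ we open a tap of radius $\ve$. By Lemma \ref{l:tap} we can fix $\ve$ so that
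\begin{equation}\label{pi}
a_{R_\ve}(\psi_\ve,Z_\ve)\ne0.
\end{equation}
The remaining pipes are horizontal and have radius $\varrho$. Consecutive pipes are joined by fittings with two outlets (elbows and reducers), which are tubes around curves in $\Sigma$. All fittings are independent of $\ell$, and all pipes have length comparable to $\ell$. This gives a smooth invariant domain $\Om^1$ with $\Om\subset\Om^1\subset\mathcal U$.

Let $\Om^2$ be obtained from $\Om^1$ by using the detours to lengthen every arc by $|1-\zeta|^2$ and to shorten every spoke by $1$. We shall prove that, for large $\ell$, at least one of $\beta(\Om^1)$ and $\beta(\Om^2)$ is nonzero.

From now on $R$ and $\psi$ are the critical value and mode of $\Om^1$, and $a=a_R$. The sign $\approx$ denotes equality up to $O(e^{-k\ell})$. All the fields below have norms bounded by a power of $\ell$.

For a field in $\cV(\Om^i)$, let $q_j$ be its flux along arc $j$. Its outward flux along spoke $j$ is then $q_j-q_{j-1}$, and its fluxes at the tee $v_j$ are $(q,q')=(q_j,q_{j-1})$. Let $\cV^0$ be the subspace on which all $q_j$ vanish. It has codimension one in each sector. The fluxes of $\psi$ are written $q_j=\zeta^jq_0$.

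\step{Step 2. Transplanting solutions.} Call a field {\em flat} if, on the middle third of every pipe, it equals $P$ times its flux. By Lemma \ref{l:SV} and a cut-off, a field that solves the linearized system on the middle two thirds of every pipe becomes flat after a change that is $\approx0$. We make this change without altering the notation. The mode $\psi$ solves the system along the whole of each pipe, and we make it equal to $P$ times its flux on the middle two thirds. The integrand of $F$ then vanishes there.

A flat field on $\Om^1$ can be {\em transplanted} to $\Om^2$ by inserting or deleting pieces in the middle of the pipes. Any $W\in\cV^0(\Om^2)$ can be written as $W'+W''$, with norms bounded by $C\|W\|$, where $W'$ vanishes near the middle of every pipe and $W''$ is supported in the middle thirds. Flat fields are $a$-orthogonal to $W''$, and $W'$ may be regarded as a field on $\Om^1$. Hence transplanting preserves equations tested against $\cV^0$, up to errors $\approx0$.

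The same splitting applies to a single fitting. Take a flat field that solves the linearized system against $\cV^0$, up to errors $\approx0$. Restrict it to a fitting and the adjacent half-pipes, and continue it by the fields $qP$. By \eqref{coer}, the result is $\approx$ the standard solution with the same fluxes.

Let $Z\in\cV_{\bar\zeta}$ be a field that equals $Z_\ve$ on $\Om$ and its taps, is a Poiseuille flow in each pipe, and is independent of $\ell$ in the fittings. Its fluxes are $\bar\zeta^j$ along spoke $j$ and $\bar\zeta^j/(1-\zeta)$ along arc $j$. The product of the fluxes of $\psi$ and $Z$ is $q_0/(1-\zeta)$ on each arc and $|1-\zeta|^2q_0/(1-\zeta)$ on each spoke. The changes of length take place in horizontal pipes with the same $r$. So they cancel, and $a(\psi,Z)$ has the same value in $\Om^1$ and $\Om^2$.

Thus the transplant of $\psi$ solves the linearized system in $\Om^2$ against all test fields, up to errors $\approx0$. By the uniform spectral gap, $R_c(\Om^2)\approx R$, and the transplant is $\approx$ a critical mode of $\Om^2$. We compute $\beta(\Om^2)$ with that mode, without renormalizing it.

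\step{Step 3. Comparison of the two coefficients.} In either domain, let $H\in\cV_1$ be the real field with all $q_j=1$ that is $a$-orthogonal to $\cV^0$. Put $\Lambda=a(H,H)$. Then $k\le\Lambda\le C\ell$. Let $X\in\cV_1\cap\cV^0$ solve $a(X,\cdot)=F$ on $\cV^0$. The field $X+F(H)H/\Lambda$ represents $F$ on the whole space. Pairing it with $W_0$ gives
\begin{equation}\label{split}
\beta=-G(X)-\frac{F(H)G(H)}{\Lambda}.
\end{equation}

Both $H$ and $X$ can be made flat. By Step 2 and the uniform coercivity on $\cV_1$, their transplants are $\approx$ the corresponding fields of $\Om^2$. The integrands of $G(X)$, $F(H)$ and $G(H)$ vanish on the middle thirds of the pipes. So these three numbers are the same in both domains, up to errors $\approx0$. The field $H$ has flux $1$ in the arcs and $0$ in the spokes. Hence $\Lambda$ increases by $\Lambda_0=nr|1-\zeta|^2$, up to an error $\approx0$. We conclude from \eqref{split} that
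\begin{equation}\label{diff}
\beta(\Om^2)-\beta(\Om^1)\approx\frac{\Lambda_0\,F(H)G(H)}{\Lambda(\Lambda+\Lambda_0)},
\end{equation}
with the right side evaluated in $\Om^1$.

\step{Step 4. Evaluation of $F(H)$ and $G(H)$.} Cut $\Om^1$ at the midpoints of all pipes. It falls into the fittings and a {\em core}, which contains $\Om$. The flat field $H$ vanishes at the cuts that bound the core. Its restriction to the core therefore belongs to $\cV_1\cap\cV^0$. Testing the equation for $H$ with this restriction shows that $H\approx0$ on the core.

In the fittings, $\psi$ and $H$ are $\approx$ standard solutions. The fittings with two outlets contribute nothing to $b$. At the tee $v_j$, the fluxes of $\psi$ are $\zeta^jq_0(1,\bar\zeta)$ and those of $H$ are $(1,1)$. Lemma \ref{l:tee} gives
$$
b(\psi,\bar\psi,H)\approx n\alpha|q_0|^2(1-\bar\zeta/2)(1-\zeta),\qquad b(H,\psi,\bar\psi)\approx\tfrac12n\alpha|q_0|^2(\zeta-\bar\zeta).
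$$
By \eqref{FG},
\begin{equation}\label{vals}
G(H)\approx3n\alpha|q_0|^2(1-\cos\omega),\qquad F(H)\approx\tfrac32n\alpha|q_0|^2\sin\omega .
\end{equation}

\step{Step 5. The flux is not too small.} We claim that $|q_0|\ge k/\ell$ for large $\ell$. Otherwise $\ell q_0\to0$ along a sequence $\ell\to\infty$.

On any bounded set, $\Om^1$ eventually coincides with $\Om_\ve$. Along a subsequence, $R$ converges and $\psi$ converges weakly to an eigenfunction of $\Om_\ve$ in $\cV_\zeta$. By the choice of $\kappa$, the limit is nonzero and the limit of $R$ is $R_\ve$. So the limit is $t\psi_\ve$ with $t\ne0$.

Now consider the identity $a(\psi,Z)=0$. Outside the core, $\psi$ is $\approx q_0$ times standard solutions. That region contributes $O(\ell|q_0|)+o(1)$. In the pipes of the core, the multiple of $P$ contained in $\psi$ also contributes $O(\ell|q_0|)$. The rest of $\psi$ decays exponentially along these pipes, uniformly in $\ell$, by Lemma \ref{l:SV}. Passing to the limit, we obtain $t\,a_{R_\ve}(\psi_\ve,Z_\ve)=0$. This contradicts \eqref{pi} and proves the claim.

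It follows from \eqref{diff} and \eqref{vals} that $|\beta(\Om^2)-\beta(\Om^1)|\ge k\ell^{-6}$ for large $\ell$. Fix such an $\ell$, and let $\Om^*$ be one of the two domains for which $\beta\ne0$.

\step{Step 6. Filling the loops.} Add to $\Om^*$ the $\eta$-neighborhood of $\Sigma$, and round off the corners outward and equivariantly. Call the result $\Om^*_\eta$. Lemma \ref{l:thin}, applied with $\Om^*$ as the fixed domain, shows that $\beta(\Om^*_\eta)\neq0$ for small $\eta$.

All pipes and fittings are tubes around curves in $\Sigma$. So $\Om^*_\eta$ is the body $\Om$ with an annular brim of variable thickness along $\Sigma$. Make the thickness of the brim constant, and then withdraw the brim along $\Sigma$ into the wall. This is a smooth equivariant isotopy from $\Om^*_\eta$ to $\Om$, through domains lying between $\Om$ and $\mathcal U$. All these domains are admissible. Running the isotopy backward gives the path $h_t$.\eop

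\section{Generic Absence of Steady Convection}

We can now prove the main result. Recall that the Prandtl number and the odd integer $n\ge3$ are arbitrary.

\begin{theorem}\label{t:main}
The set $\{\Om\in\cO:\ \beta(\Om)\ne0\}$ is open and dense in $\cO$. For each container in this set there is $\delta>0$ such that, for $R_c<R<R_c+\delta$, the conduction state is unstable and is the only steady solution of \eqref{B}. For these $R$, every Leray--Hopf solution that does not tend to $0$ tends to the periodic orbit $\Gamma_R$ of Theorem \ref{t:dyn}.
\end{theorem}

\pf Openness follows from Lemma \ref{l:an}, and the dynamical assertions follow from Theorem \ref{t:dyn}. By Lemma \ref{l:p}, it remains to approximate a domain $\Om\in\cO$ whose critical pressure does not vanish identically on the boundary.

Let $h_t$ be the path given by Theorem \ref{t:path}. Replace it by its Bernstein polynomial in $t$ of high degree. This preserves equivariance and both endpoints, and the new path is uniformly close to the old one in $C^2$. By Lemma \ref{l:an} and the compactness of $[0,1]$, the new path consists of embeddings with admissible images, and $\beta(h_t(\Om))$ is analytic on $[0,1]$. This function is nonzero at $t=1$. Hence it is nonzero for all sufficiently small $t>0$. As $t\to0$ we have $h_t\to\mathrm{id}$ in $C^\infty$, so that $h_t(\Om)\in\cO$ and $h_t(\Om)\to\Om$.\eop

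The absence of steady convection does not depend on exact symmetry, provided one stays away from $R_c$.

\begin{corollary}\label{c:open}
Let $\Om\in\cO$ satisfy $\beta(\Om)\ne0$. There is $\delta>0$ with the following property. For every compact interval $J\subset(R_c,R_c+\delta)$, and every smooth domain $\Om'$ sufficiently close to $\Om$, symmetric or not, the conduction state in $\Om'$ is unstable and is the only steady solution for all $R\in J$. In particular, any continuum of nontrivial steady solutions in $\Om'$ that issues from $(0,R_c(\Om'))$ is bounded.
\end{corollary}

\pf Decrease the number $\delta$ of Theorem \ref{t:main} so that $a_R$ is nondegenerate on $\cV(\Om)$ for $R_c<R<R_c+\delta$. The critical value is continuous in the domain, so $R_c(\Om')<\min J$ for $\Om'$ near $\Om$. This gives instability.

For a steady solution, $\theta-Rx_3$ obeys the maximum principle. Hence $|\theta|$ is at most $R$ times the height of the container. The energy identities then bound $\|U\|$, uniformly for bounded $R$ and for domains near $\Om$.

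Suppose that $\Om_j\to\Om$ and that $U_j\ne0$ is a steady solution in $\Om_j$ with $R_j\in J$. A subsequence converges in $L^4$, and by the energy identity in $H^1$, to a steady solution in $\Om$. That solution is $0$. Then a subsequence of $U_j/\|U_j\|$ converges to a nonzero element of the kernel of $a_R$ for some $R\in J$. This is a contradiction.

A continuum issuing from $(0,R_c(\Om'))$ cannot cross $J$, and there are no nontrivial steady solutions for $0\le R<R_c(\Om')$. The bound on $\|U\|$ now shows that the continuum is bounded.\eop

\begin{remark}
If the critical eigenvalue of $\Om'$ is simple, the continuum given by Rabinowitz's theorem \cite{Ra2} exists. By the corollary, it must return to the conduction state at another eigenvalue.
\end{remark}

\begin{remark}
Up to normalization, $\psi$ does not depend on $\Pra$. The functional $F$ and the field $W_0$ are affine in $\Pra^{-1}$. So a container with $\beta\ne0$ at one Prandtl number has $\beta\neq0$ at all Prandtl numbers, with at most two exceptions. The proof gives no lower bound for $|\beta|$ or $\delta$ in a given convex container, and it says nothing about steady solutions at large $R$.
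\end{remark}

\section{An Example}

We finish by showing that $\cO$ is nonempty. Let $D$ be the unit disc and $C_L=D\times(-L/2,L/2)$. We write $j_{m,i}$ for the zeros of the Bessel function $J_m$, and we use the bounds
$$
5.7<j_{0,1}^2<5.8,\qquad j_{0,2}^2>30,\qquad j_{1,1}^2<14.7,\qquad j_{2,1}^2>26.
$$

\begin{theorem}\label{t:ex}
For all large $L$ there is $\eta>0$ such that every invariant domain between $C_L$ and $(1+\eta)C_L$ is admissible. In particular, $\cO$ contains bodies of revolution. Arbitrarily close to each of them, in the $C^\infty$ topology, there are strongly convex containers for which the conclusions of Theorem \ref{t:main} and Corollary \ref{c:open} hold.
\end{theorem}

\pf Let $R_1^\zeta\le R_2^\zeta\le\cdots$ be the reciprocals of the positive eigenvalues of $K$ on $\cV_\zeta$. They decrease when the domain grows, and they are multiplied by $s^{-2}$ under dilation by $s$. So it suffices to prove that $C_L$ is admissible. Put $\zeta_1=e^{2\pi i/n}$ and $\lambda=j_{1,1}^2$.

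\step{Lower bounds for $\zeta\ne1$.} For $U=(u,\theta)$ put $s=(u_3+\theta)/\sqrt2$. Then $d(U,\overline U)\ge\|\nabla s\|^2_{L^2}$ and $e(U,\overline U)\le\|s\|^2_{L^2}$. By the minimax principle, $R_i^\zeta$ is at least the $i$-th Dirichlet eigenvalue of the Laplacian on functions with $s\circ S=\zeta s$. For large $L$ this gives
$$
R_2^{\zeta_1}\ge\lambda+4\pi^2/L^2,\qquad R_1^\zeta>26\quad(\zeta\ne1,\zeta_1,\bar\zeta_1).
$$

\step{Lower bound for $\zeta=1$.} The forms are diagonal in the angular Fourier modes, and the nonzero modes in this sector obey the bound $26$. For an axisymmetric field, $u_3$ is radial and has mean zero on each horizontal section. On such a section write $u_3=\sum c_i\phi_i$ in the normalized radial Dirichlet eigenfunctions of $D$, and put $B=\sum_{i\ge2}|c_i|^2$.

The squared component of the normalized constant function along $\phi_1$ is $4/j_{0,1}^2>2/3$. So the mean-zero condition gives $|c_1|^2\le B/2$. Hence
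$$
\|u_3\|^2_{H^{-1}(D)}\le\Big(\frac1{11.4}+\frac1{30}\Big)B,\qquad\|\nabla u_3\|^2_{L^2(D)}\ge30B\ge225\,\|u_3\|^2_{H^{-1}(D)} .
$$
It follows that $15\,e(U,\overline U)\le d(U,\overline U)$. Thus $R_1^1\ge15$.

\step{Upper bound.} In polar coordinates $(r,\varphi)$ on $D$, let $\phi$ be the normalized multiple of $J_1(j_{1,1}r)e^{i\varphi}$. Decompose it orthogonally as $\phi=\Delta\chi+h$, with $\chi\in H^2_0(D)$ and $h$ harmonic. By symmetry $h=c(x_1+ix_2)$. The planar field
$$
\xi=\nabla\chi+\tfrac c2(r^2-1)(1,i)
$$
vanishes on $\pa D$. It satisfies $\dv\xi=\phi$ and $\|\nabla\xi\|_{L^2}^2=\|\Delta\chi\|_{L^2}^2+2\|h\|_{L^2}^2\le2$. For real $A\in C_c^\infty(-L/2,L/2)$, the field
$$
U=\big(-A'(x_3)\xi,\ A(x_3)\phi,\ A(x_3)\phi\big)
$$
belongs to $\cV_{\zeta_1}$, and
$$
R_1^{\zeta_1}\le\frac{d(U,\overline U)}{e(U,\overline U)}\le\lambda+2\,\frac{\int|A'|^2}{\int A^2}+C\,\frac{\int|A''|^2}{\int A^2}.
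$$
Take $A(x_3)=A_0(x_3/L)$, with $A_0\in C_c^\infty(-\frac12,\frac12)$ fixed and close to $\cos\pi x_3$ in $H^1$. Then $R_1^{\zeta_1}<\lambda+3\pi^2/L^2$ for large $L$, which is below all the lower bounds above. So $C_L$ is admissible.

There are smooth strongly convex bodies of revolution between $C_L$ and $(1+\eta)C_L$, and they belong to $\cO$. The last assertion now follows from Theorem \ref{t:main} and Corollary \ref{c:open}.\eop

\begin{remark}
The bodies of revolution themselves have $\beta=0$, by Remark \ref{r:mirror}. An arbitrarily small chiral deformation of the wall can therefore remove all steady convection just above onset, although the linearized spectrum remains real.
\end{remark}

\end{document}
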